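\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\nil}{\mathfrak n}
\newcommand{\car}{\mathfrak h}
\newcommand{\Hess}{\mathbf H}
\newcommand{\Pet}{\mathbf P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title{Equivariant Chevalley, Giambelli, and Monk Formulae\\ for Regular Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
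\maketitle

\begin{abstract}
We extend the equivariant Chevalley formula and Monk rule of Goldin and Singh from the Peterson variety to every regular Hessenberg variety, in every Lie type. The coefficients are sums of explicit products over paths in the Bruhat graph, and a single formula serves all regular elements. For a regular nilpotent element, our basis is the only triangular basis in which the rule has the same shape as for Peterson varieties and flag manifolds. In this case we also compute all structure constants, and extend the Giambelli and multiplicity formulae to all Hessenberg spaces. Finally, we show that no formula with the same uniformity exists for the basis of cell closures.
\end{abstract}

\section{Introduction}
Let $G$ be a complex semisimple group with Borel subgroup $B$ and maximal torus $T\subset B$, and let $\g\supset\bo\supset\car$ be their Lie algebras. We write $\Delta\subset\Phi^+\subset\Phi$ for the simple roots, positive roots, and roots, $\hgt$ for the height function, and $W$ for the Weyl group. A \emph{Hessenberg space} is a $B$-stable subspace $H$ with $\bo\subset H\subset\g$. Together with $x\in\g$, it determines the \emph{Hessenberg variety}
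\[
\Hess(x,H)=\{gB\in G/B\mid \Ad(g^{-1})x\in H\}.
\]
Taking $H_0=\bo\oplus\bigoplus_{\alpha\in\Delta}\g_{-\alpha}$ and the regular nilpotent element $e=\sum_{\alpha\in\Delta}e_\alpha$ gives the Peterson variety $\Pet$. Each $\Hess(e,H)$ is stable under the one-dimensional torus $S\subset T$ on which all simple roots restrict to the same character $t$.

Multiplication in $H_S^*(\Pet)$ is well understood. Monk rules were found by Harada and Tymoczko \cite{HT} in type A, and by Drellich \cite{Dre} in all types. Goldin, Mihalcea, and Singh \cite{GMS} showed that the basis used there is dual, up to scaling, to the classes of the Peterson subvarieties $\Pet_K$, $K\subset\Delta$. Goldin and Singh \cite{GS} gave type-independent Giambelli, multiplicity, Chevalley, and Monk formulae. Positive formulae for all structure constants are due to Goldin and Gorbutt \cite{GG} in type A, and to Gui, Jia, Yu, Zhang, and Zhu \cite{GJYZZ} in general.

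For other Hessenberg spaces, presentations \cite{AHHM,AHMMS} and additive bases \cite{EHNT} of $H^*(\Hess(e,H))$ are known. Bayegan and Harada \cite[Question 6.2]{BH} asked for Monk and Giambelli formulae beyond the Peterson case. For regular semisimple $x$, the variety is a GKM manifold, so the path formulae of Guillemin and Zara \cite{GZ} apply; its cell closures are studied in \cite{CHL}. For arbitrary regular $x$, Abe and Zeng \cite{AZ} study divisors on $\Hess(x,H_0)$ in type A.

In this paper we prove a Chevalley formula and a Monk rule for all $H$ and all regular $x$. Up to conjugacy,
\[
x=x_s+\sum_{\alpha\in J}e_\alpha,
\]
where $J\subset\Delta$, and $x_s\in\car$ has the standard Levi subgroup $L_J$ as its centralizer. Let $A=S$ if $J=\Delta$, and let $A$ be the connected center of $L_J$ otherwise. This torus acts on $\Hess=\Hess(x,H)$. For $w\in W$, set
\[
N(w)=\{\gamma\in\Phi^+\mid w^{-1}\gamma<0\},\qquad
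M(w)=\{\gamma\in\Phi^+\mid \g_{w^{-1}\gamma}\not\subset H\}\subset N(w),
\]
and let $d(w)=|N(w)|-|M(w)|$. The variety $\Hess$ is paved by the cells $\Hess\cap BwB/B$, of dimension $d(w)$, indexed by $W_x=\{w\mid M(w)\cap J=\emptyset\}$. We denote their closures by $Y_w$. A basis $\{Z_w\}_{w\in W_x}$ of $H_*^A(\Hess;\IQ)$ is \emph{triangular} if each $Z_w$ is homogeneous and
\[
Z_w\in[Y_w]+\sum_{v<w}H_A^*(pt)\,[Y_v].
\]

Our coefficients are defined as follows. For $\gamma\in\Phi^+$, put $\bar\gamma=\gamma/\hgt(\gamma)$. The Bruhat graph has an edge $u\xrightarrow{\gamma}u'$ whenever $u'=s_\gamma u>u$. We give this edge the weight
\begin{equation}\label{eq:edge}
c(u,u')=\frac1{\hgt(\gamma)}\cdot
\frac{\prod_{\delta\in N(u)}\big(\delta-\hgt(\delta)\bar\gamma\big)}
{\prod_{\delta\in N(u')\setminus\{\gamma\}}\big(\delta-\hgt(\delta)\bar\gamma\big)}\cdot
\frac{\prod_{\delta\in M(u')}\big(\delta-(\hgt(\delta)-1)\bar\gamma\big)}
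{\prod_{\delta\in M(u)}\big(\delta-(\hgt(\delta)-1)\bar\gamma\big)}.
\end{equation}
All the linear forms appearing here are non-zero. For a path $\pi=(u_0\xrightarrow{\gamma_1}\cdots\xrightarrow{\gamma_k}u_k)$ with $k\geq1$, and for $v\ne w$, set
\begin{equation}\label{eq:theta}
\wt(\pi)=\frac{c(u_0,u_1)\cdots c(u_{k-1},u_k)}{(\bar\gamma_1-\bar\gamma_2)\cdots(\bar\gamma_{k-1}-\bar\gamma_k)},
\qquad
\Theta(v,w)=\sum_{\pi:v\to w}\wt(\pi).
\end{equation}
The sum is over all paths from $v$ to $w$ in $W$; it does not involve $x$. Let $p_\alpha\in H_A^2(\Hess)$ be the restriction of the Schubert divisor class, so that $p_\alpha|_w=\varpi_\alpha-w\varpi_\alpha$, where $\varpi_\alpha$ is the fundamental weight.

\begin{thm}[Equivariant Chevalley formula and Monk rule]\label{thm:main}
The rational function $\Theta(v,w)$ is a homogeneous polynomial of degree $d(v)-d(w)+1$ in the simple roots, and is zero if this number is negative. Let $\Theta_J(v,w)$ be obtained from it by setting the roots in $J$ equal to zero.

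For every Hessenberg space $H$ and every regular $x$ as above, $H_*^A(\Hess)$ has a triangular basis $\{Z_w\}$, with dual basis $\{\Omega_w\}$ in $H_A^*(\Hess)$, such that
\begin{align*}
p_\alpha\cap Z_w&=p_\alpha|_w\,Z_w+\sum_{v\in W_x,\ v<w}\hgt(v\varpi_\alpha-w\varpi_\alpha)\,\Theta_J(v,w)\,Z_v,\\
p_\alpha\,\Omega_v&=p_\alpha|_v\,\Omega_v+\sum_{w\in W_x,\ w>v}\hgt(v\varpi_\alpha-w\varpi_\alpha)\,\Theta_J(v,w)\,\Omega_w.
\end{align*}
\end{thm}

When $x=e$, only the terms with $d(v)=d(w)-1$ remain in the sums. This is the shape of both the classical Chevalley formula and that of Goldin and Singh, and it forces the choice of basis. Let $w_K$ be the longest element of the parabolic subgroup $W_K$.

\begin{thm}\label{thm:nilp}
Let $x=e$.
\begin{enumerate}
\item[(a)] The basis $\{Z_w\}$ is the only triangular basis for which every $(p_\alpha-p_\alpha|_w)\cap Z_w$ is a combination of the $Z_v$ with $d(v)<d(w)$.
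\item[(b)] Suppose $H\supset H_0$, and let $K\subset\Delta$. Then $Z_{w_K}$ is the fundamental class of $\Hess\cap L_KB/B$. For $v\in W_e\cap W_K$ with $d(v)=d(w_K)-1$, we have
\[
\Theta(v,w_K)=\prod_{\substack{\beta\in\Phi_K^+,\ v\beta>0\\ \g_{-\beta}\not\subset H}}\big(\hgt(v\beta)+1\big)\Big/\prod_{\beta\in\Phi_K^+,\ v\beta>0}\hgt(v\beta).
\]
\end{enumerate}
\end{thm}

For $H=H_0$ this recovers \cite[Theorems 1.4 and 1.5]{GS}; see Example \ref{ex:pet}. In Theorem \ref{thm:mult} we compute, for $x=e$ and all $H$, the localizations and structure constants of the $\Omega_w$, and the multiplicity of $\Omega_w$ in the restriction $p_u$ of any Schubert class.

Our next result extends the Giambelli formula \cite[Theorem 1.2]{GS}. A \emph{Coxeter element} for $K\subset\Delta$ is a product of the reflections $s_\alpha$, $\alpha\in K$, each taken once. If $v$ is such an element and $K$ is non-empty and connected, we call $v$ \emph{connected}, and write $\beta(v)$ for the root $\sum_{\alpha\in K}\alpha$. In Section \ref{sec:giambelli} we define signs $\varepsilon(v)$, and polynomials $F_\beta$ of degree $\hgt(\beta)$ in $t$ and the $p_\alpha$. They satisfy $\varepsilon(s_\alpha)=1$ and $F_\alpha=p_\alpha$ for $\alpha\in\Delta$.

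\begin{thm}[Giambelli formula]\label{thm:giambelli}
For every $H$ and every Coxeter element $v$, we have in $H_S^*(\Hess(e,H))$
\[
p_v=\sum_{v=v_1\cdots v_k}\ \prod_{j=1}^k\frac{\varepsilon(v_j)\,F_{\beta(v_j)}}{\ell(v_1\cdots v_j)}.
\]
The sum is over the length-additive factorizations of $v$ into connected Coxeter elements $v_j$ with $\g_{-\beta(v_j)}\subset H$.
\end{thm}

For $H=H_0$, these factorizations are the reduced words of $v$, and each contributes $\frac1{|K|!}\prod_{\alpha\in K}p_\alpha$.

Some features of the Peterson case do not persist. The coefficients in Theorem \ref{thm:main} can be negative and non-integral (Example \ref{ex:neg}). By Theorem \ref{thm:nilp}(a), no other triangular basis avoids this while keeping the shape of the rule. Also, $Z_w\neq[Y_w]$ in general. Theorem \ref{thm:main} has no analogue for the classes $[Y_w]$: their Chevalley coefficients are not determined by $H$ and $J$ (Proposition \ref{prop:D4}). We do not determine those coefficients for $x=e$ and general $H$.

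We prove Theorem \ref{thm:main} on the total space of the family of Hessenberg varieties over $\bo$, where a larger torus acts. There we correct the cell closures by division with remainder in $t$, as in the construction of canonical classes for circle actions \cite{MT,GT}. Partial fractions then give a recursion of the kind used by Givental \cite{Giv}, whose solution is a path sum modeled on \cite{GZ}. The Chevalley coefficients are read off at $t=\infty$, as for stable envelopes \cite{MO}. The fibers of the family are in general singular and not GKM. We reach them through Lemma \ref{lem:vanish}, which implies that the corrected classes with $w\notin W_x$ specialize to zero.

Sections \ref{sec:coh} and \ref{sec:flag} collect background. We construct the basis in Section \ref{sec:hess}, and prove Theorems \ref{thm:main} and \ref{thm:nilp} in Section \ref{sec:chev}. Section \ref{sec:giambelli} contains the multiplicity and Giambelli formulae, and Section \ref{sec:ex} the examples.

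\section{Equivariant (Co)Homology}\label{sec:coh}
We use equivariant cohomology and Borel--Moore homology with rational coefficients; see \cite{EG,Gra}. Degrees of classes are complex degrees. We recall three standard facts about a variety $X$ with an action of a torus $A$.

First, if $X$ has an $A$-stable affine paving, the classes of the cell closures form an $H_A^*(pt)$-basis of $H_*^A(X)$. If $X$ is also complete, the pairing $\langle\ ,\,\rangle$ of $H_A^*(X)$ with $H_*^A(X)$ is perfect.

Second, $H_*^A(X^A)\to H_*^A(X)$ becomes an isomorphism over the fraction field of $H_A^*(pt)$. When $X^A$ is finite, we may therefore write any class as $\xi=\sum_v\epsilon_v(\xi)[v]$. For an $A$-stable subvariety $Y$, the coefficient $\epsilon_v([Y])$ vanishes if $v\notin Y$. At a smooth point of $Y$, it is the reciprocal of the product of the tangent weights.

Third, an equivariant regular embedding induces refined Gysin maps on closed invariant subsets. They commute with proper push-forward, open restriction, and cap products \cite[Ch.~6]{Ful}.

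\section{Flag Manifolds}\label{sec:flag}
Let $X_w^\circ=BwB/B$, with closure $X_w$, and let $\sigma_w$ be the class Poincar\'e dual to the opposite Schubert variety. The tangent weights of $G/B$ at $w$ are the roots $\gamma\in N(w)$, which are the tangent weights of $X_w^\circ$, and the roots $-\gamma$ for $\gamma\in\Phi^+\setminus N(w)$. We have $\gamma\in N(w)$ if and only if $s_\gamma w<w$.

A class $f\in H_T^*(G/B)$ is determined by its localizations, and these satisfy
\begin{equation}\label{eq:gkm}
f|_v\equiv f|_{s_\gamma v}\pmod\gamma .
\end{equation}
For $\xi=f\cap[G/B]$ we have $\epsilon_v(\xi)=(-1)^{|\Phi^+|-\ell(v)}f|_v/\prod_{\gamma>0}\gamma$. Hence
\begin{equation}\label{eq:res}
\epsilon_v(\xi)+\epsilon_{s_\gamma v}(\xi)\ \text{ has no pole along }\gamma=0.
\end{equation}

Let $\IT=T\times\IC^*$ act on $G/B$ through $T$, and on $\g$ by $(g,z)y=z^{-1}\Ad(g)y$. We write $t$ for the standard character of $\IC^*$, so that $\g_\gamma$ has weight $\gamma-t$. Set $R=H_\IT^*(pt)=\IQ[\Delta,t]$, and let $R'$ be obtained from $R$ by inverting the roots. We identify $A$ with the connected stabilizer of $x$ in $\IT$. On $A$ we have $\alpha=t$ for $\alpha\in J$, and also $t=0$ if $J\ne\Delta$.

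For a rational function $f$ of the simple roots, let $f^\circ$ be the result of substituting $\alpha-t$ for each $\alpha\in\Delta$. Put $R^\circ=\IQ[\alpha-t\mid\alpha\in\Delta]$, so that $R=R^\circ[t]$. For $\gamma\in\Phi^+$,
\[
\gamma=\hgt(\gamma)\,(t+\bar\gamma^\circ).
\]
Expansion at $t=\infty$ thus embeds $R'$ in $R^\circ((t^{-1}))$. Call an element of $R'$ \emph{small} if its expansion has only negative powers of $t$. Every element of $R'$ is uniquely the sum of a small element and an element of $R$, its \emph{polynomial part}.

\section{Hessenberg varieties and canonical classes}\label{sec:hess}
We use two known results. The intersection $\Hess\cap X_w^\circ$ is non-empty exactly when $w\in W_x$, and is then an affine space of dimension $d(w)$ \cite{Tym,Pre,Pre2}. Further, the restriction $H^*(G/B)\to H^*(\Hess(e,H))$ is surjective for every $H$ \cite[Theorem 1.1]{AHMMS}.

\subsection{The family over the Borel subalgebra}
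Consider the $B\times\IC^*$-stable variety
\[
\cX=\{(gB,y)\in G/B\times\bo\mid \Ad(g^{-1})y\in H\}.
\]
Its part $\cX_w^\circ$ over $X_w^\circ$ is a $B$-homogeneous vector bundle, whose fiber $\bo\cap wH$ has codimension $|M(w)|$ in $\bo$. These bundles pave $\cX$, so the classes of their closures $\cX_w$ form an $R$-basis of $H_*^\IT(\cX)$. Let
\[
\kappa:H_*^\IT(\cX)\to H_*^\IT(G/B\times\bo)\cong H_*^\IT(G/B)
\]
be the push-forward. For $v\in W$ and $\xi\in H_*^\IT(\cX)$, define
\[
E_v=\frac{\prod_{\gamma\in N(v)}\gamma}{\prod_{\gamma\in M(v)}(\gamma-t)},\qquad
\phi_v(\xi)=E_v\,\epsilon_v(\kappa\xi).
\]
Equivalently, if $\kappa\xi=f\cap[G/B]$, then
\begin{equation}\label{eq:phi}
\phi_v(\xi)=\frac{f|_v}{\prod_{\delta\in M(v)}(\delta-t)\ \prod_{\gamma\in\Phi^+\setminus N(v)}(-\gamma)}.
\end{equation}

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(a)] In \eqref{eq:phi}, the product $\prod_{\delta\in M(v)}(\delta-t)$ divides $f|_v$. In particular, $\phi_v(\xi)\in R'$.
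\item[(b)] The element $\phi_v([\cX_w])$ is homogeneous of degree $d(v)-d(w)$. It vanishes unless $v\le w$, and equals $1$ for $v=w$.
\item[(c)] If $\phi_v(\xi)$ is small for all $v$, then $\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\delta\in M(v)$. The connected kernel of $\delta-t$ fixes the line $\{vB\}\times\g_\delta$ pointwise. The non-zero points of this line lie outside $\cX$. Viewed on $G/B\times\bo$, the class $f$ is supported on $\cX$. Equivariantly for this subtorus, it therefore restricts to zero at those points, and hence at $(vB,0)$. So $\delta-t$ divides $f|_v$. These linear forms are pairwise coprime.

(b) The subvariety $\cX_w$ has dimension $\dim\bo+d(w)$ and lies over $X_w$, which gives the first two claims. At $(wB,0)$ it is smooth. Its normal weights there are $-\gamma$ for $\gamma\in\Phi^+\setminus N(w)$, and $\delta-t$ for $\delta\in M(w)$. Now apply \eqref{eq:phi}.

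(c) Suppose $\xi=\sum r_w[\cX_w]\ne0$, and take $v$ maximal with $r_v\ne0$. Then $\phi_v(\xi)=r_v$ is a non-zero polynomial, so it is not small.
\end{proof}

\begin{prop}\label{prop:canonical}
For each $w\in W$, there is a unique class $\cZ_w\in H_*^\IT(\cX)$ such that $\phi_v(\cZ_w)-\delta_{vw}$ is small for all $v$. It is homogeneous and lies in $[\cX_w]+\sum_{v<w}R[\cX_v]$. Writing $\phi_{vw}=\phi_v(\cZ_w)$, we have
\begin{equation}\label{eq:path}
\phi_{vw}=\delta_{vw}-\sum_{\pi:v\to w}\frac{\wt(\pi)^\circ}{t+\bar\gamma_1^\circ},
\end{equation}
where $\gamma_1$ is the label of the first edge of $\pi$.
\end{prop}
\begin{proof}
Start with $\xi=[\cX_w]$, and run through the elements $v<w$ in order of decreasing length. At $v$, subtract $r[\cX_v]$ from $\xi$, where $r$ is the polynomial part of $\phi_v(\xi)$. By Lemma \ref{lem:phi}(b), this makes $\phi_v(\xi)$ small, preserves homogeneity, and changes $\phi_u(\xi)$ only for $u\le v$. This proves existence, and uniqueness is Lemma \ref{lem:phi}(c).

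Equation \eqref{eq:path} is now clear unless $v<w$, where we use descending induction on $v$. View $\phi_{vw}$ as a rational function of $t$ over the fraction field of $R^\circ$. It vanishes at infinity. By Lemma \ref{lem:phi}(a), its poles are simple and lie among the distinct points $t=-\bar\gamma^\circ$, where $v\xrightarrow{\gamma}u$ is an edge. At such a point, for $\delta\in\Phi^+$, the forms $\delta$ and $\delta-t$ take the values
\[
\big(\delta-\hgt(\delta)\bar\gamma\big)^\circ\qquad\text{and}\qquad\big(\delta-(\hgt(\delta)-1)\bar\gamma\big)^\circ .
\]
The first vanishes only for $\delta=\gamma$. The second never vanishes, since the form in parentheses has height one. Thus $E_v$ is regular and non-zero at this point, and $E_v/E_u$ has a simple pole with residue $c(v,u)^\circ$. Moreover, $\phi_{uw}$ is regular there, because $\gamma\in N(u)$. By \eqref{eq:res}, the sum $\phi_{vw}/E_v+\phi_{uw}/E_u$ is regular as well. This determines the residue of $\phi_{vw}$, and its partial fraction expansion is
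\[
\phi_{vw}=-\sum_{v\xrightarrow{\gamma}u}\frac{c(v,u)^\circ}{t+\bar\gamma^\circ}\ \phi_{uw}\big|_{t=-\bar\gamma^\circ}.
\]
Substituting \eqref{eq:path} for each $\phi_{uw}$ gives \eqref{eq:path} for $\phi_{vw}$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Suppose $M(w)$ contains a simple root $\alpha$, and let $\IT'\subset\IT$ be the kernel of $\alpha-t$. Then $\kappa\cZ_w$ restricts to zero in $H_*^{\IT'}(G/B)$.
\end{lemma}
\begin{proof}
The torus $\IT'$ projects isomorphically onto $T$. We work in the ring $\overline R=R/(\alpha-t)\cong\IQ[\Delta]$. It is a polynomial ring in $t$ over $R^\circ/(\alpha-t)$, and small elements remain small in its localization.

Let $f\in H_{\IT'}^*(G/B)$ be dual to the restricted class. Suppose $f\neq0$, and choose $v$ maximal with $f|_v\ne0$. Lemma \ref{lem:phi}(a) shows that $\alpha\notin M(v)$, so $v\ne w$. It also shows that $\prod_{\delta\in M(v)}(\delta-\alpha)$ divides $f|_v$. By \eqref{eq:gkm} and maximality, $f|_v$ is divisible by each $\gamma\in\Phi^+\setminus N(v)$.

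We claim that no such $\gamma$ is proportional to $\delta-\alpha$ with $\delta\in M(v)$. Otherwise $\delta=\alpha+k\gamma$. Here $k>0$ by comparing heights, and $k$ is an integer since roots are primitive in the root lattice. Then
\[
v^{-1}\delta=v^{-1}\alpha+k\,v^{-1}\gamma,\qquad v^{-1}\gamma>0,\qquad \g_{v^{-1}\alpha}\subset H.
\]
Since $H$ is $B$-stable and root strings are unbroken, $\g_{v^{-1}\delta}\subset H$. This contradicts $\delta\in M(v)$.

Hence the whole denominator of \eqref{eq:phi} divides $f|_v$ in $\overline R$. The image of $\phi_{vw}$ is therefore a non-zero polynomial. It is also small, a contradiction.
\end{proof}

\subsection{Specialization to a regular element}
Restricting to $A$ and applying the refined Gysin map of $G/B\times\{x\}\subset G/B\times\bo$, we obtain an $H_\IT^*(G/B)$-linear map
\[
\spe:H_*^\IT(\cX)\to H_*^A(\Hess).
\]
If $i:\Hess\to G/B$ is the inclusion, then $i_*\spe(\xi)$ is the restriction of $\kappa\xi$ to $A$. Define $Z_w=\spe(\cZ_w)$.

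\begin{prop}\label{prop:sp}
The classes $Z_w$ with $w\in W_x$ form a triangular basis of $H_*^A(\Hess)$. For $w\notin W_x$, we have $Z_w=0$.
\end{prop}
\begin{proof}
Let $\nil$ be the nilradical of $\bo$. If $y\in\bo$ is regular, its centralizer has dimension $\dim\car$, and so $[\bo,y]=\nil$. For regular $y\in\bo\cap wH$, the differential of $\cX_w^\circ\to\bo$ at $(wB,y)$ thus has image containing $[\bo,y]+\car=\bo$. By $B$-equivariance, $\cX_w^\circ$ meets $G/B\times\{x\}$ transversally. For $w\in W_x$, it follows that $\spe[\cX_w]$ restricts to the fundamental class of the cell $\Hess\cap X_w^\circ$. Since every $\spe[\cX_v]$ is supported on $\Hess\cap X_v$, the first claim follows from Proposition \ref{prop:canonical}.

If $w\notin W_x$, choose $\alpha\in M(w)\cap J$. Then $A\subset\IT'$, and Lemma \ref{lem:vanish} gives $i_*Z_w=0$. It remains to see that $i_*$ is injective. As $H_*^A(\Hess)$ is free, it suffices by localization to show that $H_*(\Hess^A)\to H_*((G/B)^A)$ is injective. For $J=\Delta$ the fixed loci are finite, and this is clear. Otherwise, the components of $(G/B)^A$ are the flag manifolds $L_JuB/B$ of $L_J$, with $u$ minimal in $W_Ju$. The variety $\Hess$ meets such a component in the regular nilpotent Hessenberg variety of $L_J$ with Hessenberg space $\operatorname{Lie}(L_J)\cap uH$. Injectivity now follows from the surjectivity theorem of \cite{AHMMS}.
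\end{proof}

\section{The Chevalley and Monk formulae}\label{sec:chev}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\ne w$. By \eqref{eq:path}, the coefficient of $t^{-1}$ in $\phi_{vw}$ is $-\Theta(v,w)^\circ$. Since $\phi_{vw}\in R'$, this coefficient lies in $R^\circ$. Since $\phi_{vw}$ has degree $d(v)-d(w)$, the first claim follows.

Consider $\xi=(\sigma_{s_\alpha}-\sigma_{s_\alpha}|_w)\cap\cZ_w$, and put $\lambda=v\varpi_\alpha-w\varpi_\alpha$. We have $\phi_w(\xi)=0$, and
\[
\phi_v(\xi)=-\lambda\,\phi_{vw}=-\big(\hgt(\lambda)t+\lambda^\circ\big)\phi_{vw}.
\]
The polynomial part of this element is $m_v=\hgt(\lambda)\Theta(v,w)^\circ\in R^\circ$. Multiplication by $R^\circ$ preserves smallness, so $\phi_u(\xi-\sum_{v<w} m_v\cZ_v)$ is small for every $u$. By Lemma \ref{lem:phi}(c),
\[
\sigma_{s_\alpha}\cap\cZ_w=\sigma_{s_\alpha}|_w\,\cZ_w+\sum_{v<w}\hgt(v\varpi_\alpha-w\varpi_\alpha)\,\Theta(v,w)^\circ\,\cZ_v .
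\]
Now apply $\spe$ and Proposition \ref{prop:sp}. The restriction of $\Theta(v,w)^\circ$ to $A$ is $\Theta_J(v,w)$, so we obtain the Chevalley formula. The Monk rule is its transpose.
\end{proof}

For the rest of this section and the next, let $x=e$. The $S$-fixed points of $\Hess$ are the elements of $W_e$. For $v\in W_e$, the function $E_v$ restricts to $\nu_vt^{d(v)}$, where
\[
\nu_v=\prod_{\gamma\in N(v)}\hgt(\gamma)\Big/\prod_{\gamma\in M(v)}(\hgt(\gamma)-1).
\]
For $v,w\in W_e$ with $m=d(w)-d(v)\geq1$, define
\begin{equation}\label{eq:ab}
a_{vw}=-\sum_{\pi:v\to w}\wt(\pi)(-\bar\gamma_1)^{m-1},\qquad
b_{vw}=\sum_{\pi:v\to w}\wt(\pi)(-\bar\gamma_k)^{m-1},
\end{equation}
where $\gamma_1$ and $\gamma_k$ label the first and last edges of $\pi$. For $m\le0$, set $a_{vw}=b_{vw}=\delta_{vw}$.

The coefficient of $t^{-j}$ in $\phi_{vw}$ is an element of $R^\circ$ of degree $j-m$. Restriction to $S$ kills $R^\circ$ in positive degrees, so only $j=m$ survives. By \eqref{eq:path}, this coefficient is $a_{vw}$, which is therefore a rational number, and
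\begin{equation}\label{eq:Zloc}
Z_w=t^{-d(w)}\sum_{v\in W_e}\frac{a_{vw}}{\nu_v}\,[v].
\end{equation}

\begin{lemma}\label{lem:unique}
The class $Z_w$ is the only homogeneous class $Z\in[Y_w]+\sum_{v<w}\IQ[t][Y_v]$ such that $\epsilon_v(Z)=0$ for all $v\ne w$ with $d(v)\ge d(w)$.
\end{lemma}
\begin{proof}
By \eqref{eq:Zloc}, $Z_w$ has this property. If $Z$ has it too, then $Z-Z_w$ is, for degree reasons, a combination of classes $[Y_v]$ with $v<w$ and $d(v)\ge d(w)$. A maximal $v$ occurring in it would satisfy $\epsilon_v(Z-Z_w)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
(a) The basis $\{Z_w\}$ has the stated property by Theorem \ref{thm:main}. Let $\{Z'_w\}$ be another such basis, and assume inductively that $Z'_v=Z_v$ whenever $d(v)<d(w)$. By \eqref{eq:Zloc}, we have $(p_\alpha|_v-p_\alpha|_w)\epsilon_v(Z'_w)=0$ for all $\alpha$, whenever $d(v)\geq d(w)$. Let $\rho^\vee$ be half the sum of the positive coroots. Then $p_\alpha|_v=\langle\rho^\vee-v^{-1}\rho^\vee,\varpi_\alpha\rangle t$, so the $p_\alpha$ separate the fixed points. Lemma \ref{lem:unique} now gives $Z'_w=Z_w$.

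(b) The variety $\Hess\cap L_KB/B$ is a regular nilpotent Hessenberg variety of $L_K$. It is irreducible \cite{AFZ} and meets the open cell, so it equals $Y_{w_K}$. The number $d(v)$ counts the roots $\beta>0$ with $v\beta<0$ and $\g_{-\beta}\subset H$. Any $v\in W_K$ other than $w_K$ keeps some root of $K$ positive, so $d(v)<d(w_K)$. Thus $Z_{w_K}=[Y_{w_K}]$ by Lemma \ref{lem:unique}. The class formula \cite[Theorem 1.1]{GS}, applied to $L_K$, says that
\[
\epsilon_v([Y_{w_K}])=\prod_{\beta\in\Phi_K^+,\ \g_{-\beta}\not\subset H}(-v\beta-t)\Big/\prod_{\beta\in\Phi_K^+}(-v\beta).
\]
Multiplication by $E_v$ cancels the factors with $v\beta<0$. If $d(v)=d(w_K)-1$, what remains is $-t^{-1}$ times the claimed product. By \eqref{eq:Zloc}, it also equals $-t^{-1}\Theta(v,w_K)$.
\end{proof}

\section{Intersection multiplicities and the Giambelli formula}\label{sec:giambelli}

\subsection{Multiplicities and structure constants}
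Recall the localization formula of \cite{AJS,Bil}. Fix a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_l}$, and put $n_j=\hgt(s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j)$. Then, $S$-equivariantly,
\begin{equation}\label{eq:billey}
\sigma_u|_w=t^{\ell(u)}\sum n_{j_1}\cdots n_{j_{\ell(u)}},
\end{equation}
summed over the subwords that are reduced words for $u$. We write $p_u=i^*\sigma_u$.

\begin{thm}[Multiplicity formula]\label{thm:mult}
The sums $a_{vw}$ and $b_{vw}$ in \eqref{eq:ab} are rational numbers, and $\Omega_v|_w=\nu_wb_{vw}t^{d(v)}$. For $u\in W$ and $v,v',w\in W_e$, the coefficients of $\Omega_w$ in $p_u$ and in $\Omega_v\Omega_{v'}$ are
\[
\langle p_u,Z_w\rangle=t^{-d(w)}\sum_{y\in W_e}\frac{a_{yw}}{\nu_y}\,\sigma_u|_y,\qquad
\langle\Omega_v\Omega_{v'},Z_w\rangle=t^{d(v)+d(v')-d(w)}\sum_{y\in W_e}\nu_y\,b_{vy}b_{v'y}a_{yw}.
\]
\end{thm}
\begin{proof}
We claim that the inverse of the $W\times W$ matrix $(\phi_{vw})$ has entries
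\[
\psi_{vw}=\delta_{vw}+\sum_{\pi:v\to w}\frac{\wt(\pi)^\circ}{t+\bar\gamma_k^\circ}.
\]
Indeed, for $v\neq w$, the terms of $\sum_u\phi_{vu}\psi_{uw}$ correspond to paths $\pi:v\to w$ with a marked vertex $u$. The terms belonging to one path add up to $\wt(\pi)^\circ$ times
\[
\frac1{t+\bar\gamma_k^\circ}-\frac1{t+\bar\gamma_1^\circ}-\sum_{j=1}^{k-1}\frac{\bar\gamma_j^\circ-\bar\gamma_{j+1}^\circ}{(t+\bar\gamma_1^\circ)(t+\bar\gamma_k^\circ)}=0.
\]
Since $(\phi_{vw})$ is unitriangular over $R'$, we have $\psi_{vw}\in R'$. The argument for \eqref{eq:Zloc} then shows that $b_{vw}\in\IQ$, and that $\psi_{vw}$ restricts to $b_{vw}t^{d(v)-d(w)}$ on $S$.

Inverting $\kappa\cZ_w=\sum_v\phi_{vw}[v]/E_v$ gives $[w]/E_w=\sum_v\psi_{vw}\,\kappa\cZ_v$. We restrict to $S$ and use Proposition \ref{prop:sp}, obtaining
\[
[w]=\sum_{v\in W_e}\nu_wb_{vw}t^{d(v)}Z_v\qquad(w\in W_e).
\]
Pairing with $\Omega_v$ computes $\Omega_v|_w$. Both remaining formulae follow from \eqref{eq:Zloc}.
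\end{proof}

\subsection{The Giambelli formula}
Orient the edges of the Dynkin diagram. For a connected Coxeter element $v$, let $\varepsilon(v)=(-1)^r$, where $r$ is the number of arrows $\alpha\to\alpha'$ such that $s_{\alpha'}$ occurs to the left of $s_\alpha$ in $v$.

Take Chevalley generators $e_{\pm\alpha}$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and set $e_-=\sum_{\alpha\in\Delta}e_{-\alpha}$. Extend the $e_\alpha$ to a rational basis $\{e_\beta\}$ of $\nil$ consisting of root vectors, subject to the following normalization. For each connected $K$ with $|K|\geq2$, choose a leaf $\alpha$ of $K$, and let $\beta$ be the sum of the roots in $K$. We take $e_\beta=[e_{\beta-\alpha},e_\alpha]$ if the arrow of $K$ at $\alpha$ points towards $\alpha$, and $e_\beta=[e_\alpha,e_{\beta-\alpha}]$ otherwise.

For $\beta\in\Phi^+$, put
\[
r_\beta=\sum_{\alpha\in\Delta}\langle\alpha^\vee,\beta\rangle p_\alpha-(\hgt(\beta)+1)t,\qquad\text{so that}\qquad r_\beta|_w=-(\hgt(w\beta)+1)t.
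\]
Let $\g_k$ be the span of the root vectors of height $k$. For $k\ge1$, the map $\ad e_-:\g_{k+1}\to\g_k$ is injective by $\mathfrak{sl}_2$-theory; let $\Lambda_k$ be a rational left inverse. Define $F_\alpha=p_\alpha$ for $\alpha\in\Delta$, and
\begin{equation}\label{eq:F}
\sum_{\hgt\beta=k+1}F_\beta\,e_\beta=\sum_{\hgt\beta=k}r_\beta F_\beta\,\Lambda_k(e_\beta).
\end{equation}
The proof below shows that the classes $F_\beta$ do not depend on the $\Lambda_k$. They are analogues of the type A polynomials $f_{i,j}$ of \cite{AHHM}, which Horiguchi \cite{Hor} related to Schubert polynomials. The idea of viewing $S$-equivariant classes as functions on a unipotent group is that of Brion and Carrell \cite{BC}.

\begin{proof}[Proof of Theorem \ref{thm:giambelli}]
Both sides are homogeneous, so it suffices to compare them at a fixed point $w\in W_e$, with $t=1$. With the notation of \eqref{eq:billey}, put
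\[
g=\exp(n_1e_{\alpha_1})\cdots\exp(n_le_{\alpha_l}),\qquad F=\Ad(g^{-1})\rho^\vee-\rho^\vee\in\nil .
\]
For $\mu\in\car$ we have
\[
\Ad(\exp(-ne_\alpha))(e_-+\mu)=e_-+\mu-n\alpha^\vee+n(\alpha(\mu)-n)e_\alpha,
\]
which equals $e_-+s_\alpha\mu$ if $n=\alpha(\mu)$. By induction, $\Ad(g^{-1})(e_-+\rho^\vee)=e_-+\mu$ with $\mu=w^{-1}\rho^\vee$. Applying $\Ad(g^{-1})$ to the identity $[\rho^\vee,e_-+\rho^\vee]=\rho^\vee-(e_-+\rho^\vee)$ gives
\[
[e_-,F]=\mu-\rho^\vee-F-[\mu,F].
\]
Write $F=\sum f_\beta e_\beta$. In height $k\ge1$, this equation reads
\begin{equation}\label{eq:f}
\sum_{\hgt\beta=k+1}f_\beta\,[e_-,e_\beta]=\sum_{\hgt\beta=k}r_\beta|_w\,f_\beta\,e_\beta .
\end{equation}
The height one part of $F$ is $\sum_j n_je_{\alpha_j}=\sum_\alpha p_\alpha|_w\,e_\alpha$. Comparing \eqref{eq:F} with \eqref{eq:f}, we find $f_\beta=F_\beta|_w$ for all $\beta$.

Next we show that $f_\beta=0$ if $\g_{-\beta}\not\subset H$, by descending induction on height. The coefficient of $e_\beta$ on the left of \eqref{eq:f} involves only the $f_{\beta+\alpha}$ with $\alpha\in\Delta$. These vanish, since $\g_{-\beta-\alpha}\not\subset H$. Moreover $r_\beta|_w\ne0$, for otherwise $-w\beta$ would be a simple root in $M(w)$. Hence $f_\beta=0$.

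Let $\mathcal A$ be the algebra with a basis $\{u_v\}$ indexed by the Coxeter elements of all subsets of $\Delta$. The product $u_vu_{v'}$ is $u_{vv'}$ if the two subsets are disjoint, and zero otherwise. The $u_{s_\alpha}$ satisfy the Serre relations, so $e_\alpha\mapsto u_{s_\alpha}$ defines a graded homomorphism $\eta$ from the completed enveloping algebra of $\nil$ to $\mathcal A$. By \eqref{eq:billey},
\[
\eta(g)=\prod_j(1+n_ju_{s_{\alpha_j}})=\sum_vp_v|_w\,u_v .
\]
If $\alpha$ is a leaf of $K$, then each Coxeter element for $K$ is uniquely of the form $vs_\alpha$ or $s_\alpha v$, with $v$ a Coxeter element for $K\setminus\{\alpha\}$. Induction on $|K|$ therefore gives $\eta(e_\beta)=\sum_{\beta(v)=\beta}\varepsilon(v)u_v$. This also holds, with an empty sum, when some simple root occurs more than once in $\beta$.

Finally, the grading derivation $D=\ad\rho^\vee$ satisfies $D(g)=gF$. Applying $\eta$ and taking the coefficient of $u_v$, we obtain
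\[
\ell(v)\,p_v|_w=\sum_{v=v'v''}p_{v'}|_w\ \varepsilon(v'')\,F_{\beta(v'')}|_w .
\]
Here the factorization is length-additive, $v''$ is connected, and $\g_{-\beta(v'')}\subset H$. Iterating this recursion proves the theorem.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The Peterson variety]\label{ex:pet}
Let $x=e$ and $H=H_0$. Then $W_e$ consists of the $w_K$, and $Z_{w_K}=[\Pet_K]$. Let $w=w_K$ and $v=w_{K'}$, where $K'=K\setminus\{\beta\}$. The element $v$ permutes $\Phi_K^+\setminus\Phi_{K'}^+$. Using the identity $|W_K|=\prod_{\gamma\in\Phi_K^+}(\hgt\gamma+1)/\hgt\gamma$, Theorem \ref{thm:nilp}(b) gives
\[
\Theta(v,w)=\frac{|W_K|}{|W_{K'}|}\cdot\frac1{\hgt(v\beta)+1}.
\]
The vector $v\rho^\vee-w\rho^\vee$ lies in the span of the coroots of $K$. It pairs to zero with $K'$, and to $\hgt(v\beta)+1$ with $\beta$. It is thus $\hgt(v\beta)+1$ times the fundamental coweight $\varpi_\beta^{K\vee}$ of $K$. The coefficient of $[\Pet_{K'}]$ in $p_\alpha\cap[\Pet_K]$ is therefore $\langle\varpi_\beta^{K\vee},\varpi_\alpha\rangle|W_K|/|W_{K'}|$, as in \cite{GS}.

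For a direct check of \eqref{eq:theta}, take type $A_2$. The two paths from $s_1$ to the longest element pass through $s_1s_2$ and $s_2s_1$, neither of which lies in $\Pet$. Their weights are $\alpha_1/(\alpha_1-\alpha_2)$ and $\alpha_2/(\alpha_2-\alpha_1)$. The sum is $1=\frac62\cdot\frac13$.
\end{example}

\begin{example}[A negative coefficient]\label{ex:neg}
Let $G=SL_5$ and $x=e$, and let $H$ consist of the matrices vanishing below the second subdiagonal. The permutations $v=14325$ and $w=vs_1s_4=41352$ lie in $W_e$, with $d(v)=3$ and $d(w)=4$. There are two paths from $v$ to $w$. They use the labels $\gamma=\alpha_1+\alpha_2+\alpha_3$ and $\gamma'=\alpha_2+\alpha_3+\alpha_4$ in either order. We have $M(v)=\emptyset$, while $M(vs_1)=M(vs_4)=M(w)=\{\delta\}$ for $\delta=\alpha_2+\alpha_3$. Hence
\[
\Theta(v,w)=\frac{\delta-\bar\gamma}{9(\bar\gamma-\bar\gamma')}+\frac{\delta-\bar\gamma'}{9(\bar\gamma'-\bar\gamma)}=-\frac19 .
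\]
Since $\hgt(v\varpi_1-w\varpi_1)=3$, the coefficient of $Z_v$ in $p_1\cap Z_w$ is $-\frac13$. Cell closures have integral Chevalley coefficients, so the two bases differ for this variety.
\end{example}

We conclude by showing that the uniformity in $x$ of Theorem \ref{thm:main} fails for cell closures, even among regular semisimple elements. In type $D_4$, we use the simple roots $\alpha_1=\epsilon_1-\epsilon_2$, $\alpha_2=\epsilon_2-\epsilon_3$, $\alpha_3=\epsilon_3-\epsilon_4$, and $\alpha_4=\epsilon_3+\epsilon_4$.

\begin{prop}\label{prop:D4}
Let $G=SO_8$ and $H=H_0\oplus\g_{-\alpha_1-\alpha_2}$, and let $x\in\car$ be regular. Let $u\in W$ send $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)$ to $(-\epsilon_2,\epsilon_1,-\epsilon_3,\epsilon_4)$. In the basis of cell closures, the coefficient of $[Y_u]$ in $p_1\cap[\Hess]$ is $1$ if $\epsilon_1(x)\ne0$, and is $2$ if $\epsilon_1(x)=0$.
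\end{prop}
\begin{proof}
Let $v_1,\dots,v_4,v_{\bar4},\dots,v_{\bar1}$ be the standard weight basis of $\IC^8$. Let $f_{ij}$ be the root vector sending $v_i$ to $v_j$ and $v_{\bar j}$ to $-v_{\bar i}$. The variety $\Hess$ is smooth and irreducible of dimension $5$ \cite{DPS}. In ordinary homology, $p_1\cap[\Hess]$ is the divisor on which the $v_{\bar1}$-coordinate of $gv_1$ vanishes. This divisor avoids the open cell, so its components are cell closures. We must find its multiplicity along $Y_u$.

Consider the chart $\{umB\}$, with $m$ lower unitriangular in $G$. Put $h=u^{-1}x$ and $h_i=\epsilon_i(h)$, so that $h_2=\epsilon_1(x)$. Since $h$ is regular, the map $m\mapsto X=m^{-1}hm$ identifies the part of $\Hess$ in this chart with the affine space of elements
\[
X=h+y_1f_{12}+y_2f_{23}+y_3f_{34}+y_4f_{3\bar4}+zf_{13}.
\]
Among the five corresponding positive roots, $u$ keeps only $\alpha_2$ positive. So $Y_u$ is given by $y_2=0$. Our divisor is given by $\lambda_1=0$, where $\lambda_i$ is the $v_{\bar2}$-coordinate of $mv_i$.

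The row vector $\lambda$ satisfies $\lambda X=-h_2\lambda$, with $\lambda_{\bar2}=1$ and $\lambda_{\bar1}=0$. Explicitly,
\begin{align*}
(h_2-h_3)\lambda_{\bar3}&=y_2,&(h_2-h_4)\lambda_{\bar4}&=y_3\lambda_{\bar3},&(h_2+h_4)\lambda_4&=y_4\lambda_{\bar3},\\
-(h_2+h_3)\lambda_3&=y_3\lambda_4+y_4\lambda_{\bar4},&-2h_2\lambda_2&=y_2\lambda_3,&-(h_1+h_2)\lambda_1&=y_1\lambda_2+z\lambda_3.
\end{align*}
Solving these equations for $h_2\neq0$ gives
\[
\lambda_1=-\frac{y_2y_3y_4\,(y_1y_2-2h_2z)}{(h_1+h_2)(h_2^2-h_3^2)(h_2^2-h_4^2)}.
\]
By continuity, this holds for all regular $h$. The order of vanishing along $y_2=0$ is $1$ if $h_2\ne0$, and $2$ if $h_2=0$.
\end{proof}

\end{document}
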